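\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{disclaimer}{Disclaimer}

\newcommand{\Dsg}{D_{\operatorname{sg}}}
\newcommand{\Dcoh}{D^b_{\operatorname{coh}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
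\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title[Strong generation beyond the Zariski topology]{Descending strong generation\\ beyond the Zariski topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the perfect complexes, the bounded derived category or the singularity category of a separated Noetherian scheme. We show that the existence of a strong generator descends along fppf covers and along all faithfully flat morphisms with regular fibres. It is local for smooth covers, and for regular covers of finite Krull dimension. In contrast, descent along h covers fails for the singularity category already in dimension one. This follows from the construction of a one-dimensional local ring whose singularity category is strongly generated although its bounded derived category is not.
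\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

De Deyn, Lank and Manali Rahul \cite{DLM25} proved that, on a separated Noetherian scheme, the existence of a strong generator is a \emph{Zariski local} property for each of the categories $\Perf$, $\Dcoh$ and $\Dsg=\Dcoh/\Perf$. This note asks how far the topology can be refined. We first replace open covers by flat ones, which need not be of finite type. Recall that a morphism is \emph{regular} if it is flat with geometrically regular fibres.

\begin{introthm}\label{thm:A}
Let $f\colon Y\to X$ be a morphism of separated Noetherian schemes and let $\T(-)$ be one of $\Perf(-)$, $\Dcoh(-)$ and $\Dsg(-)$.
\begin{enumerate}
\item Suppose $f$ is faithfully flat, and that it is of finite type or has regular fibres. If $\T(Y)$ admits a strong (resp.\ classical) generator, then so does $\T(X)$.
\item Suppose $f$ is smooth, or that $f$ is regular and $\dim Y<\infty$. If $\T(X)$ admits a strong (resp.\ classical) generator, then so does $\T(Y)$. For classical generators it is enough that $f$ be flat with regular fibres.
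\end{enumerate}
\end{introthm}

Thus strong generation is local for smooth covers and for all regular covers of finite Krull dimension. The latter allow, for instance, arbitrary separable extensions of residue fields.

For $\Dcoh$, strong generation also descends along h covers by the method of Aoki \cite{Aok21}; see \cite[\S6.2]{DLM25}. It is natural to hope for the same for $\Dsg$. Here one has to assume finite Krull dimension, since $\Dsg$ vanishes on a regular scheme of infinite dimension while $\Dcoh$ is not strongly generated there. Our second result shows that this assumption does not help.

\begin{introthm}\label{thm:B}
Over any field $k$ there is a one-dimensional Noetherian local $k$-algebra $R$ such that $\Dsg(R)$ admits a strong generator, but neither $\Dcoh(R)$ nor $\Dsg(R[z]/(z^2))$ does. In particular, strong generation of the singularity category does not descend along the h cover $\Spec R\to\Spec R[z]/(z^2)$.
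\end{introthm}

The same ring shows that descent fails for general fpqc covers and that ascent fails for general fppf covers; see Example~\ref{ex:sharp}.

Let us indicate where the work lies. For Theorem~\ref{thm:A} there are two points:
\begin{itemize}
\item a notion of boundedness for complexes of arbitrary modules which makes sense modulo perfect complexes, and
\item a bound on the number of cones lost along a regular morphism which does not depend on the residue field extensions.
\end{itemize}
The second is obtained from alterations, after showing that a generator forces the embedding codimension to be bounded. For Theorem~\ref{thm:B} we use an explicit algebra of rank eight over $k[[\pi]]$. One of its modules has a self-extension which is split surjective in the singularity category. Yet, modulo $\pi^m$, a power of this self-extension factors through an object whose level is bounded independently of $m$.

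Parts of Theorem~\ref{thm:A} were known. The case of $\Perf$ follows at once from Neeman's theorem \cite{Nee21}. For $\Dcoh$, descent along covers of finite type follows from \cite{Aok21}, and \'etale ascent is due to Lank and Olander \cite{LO24}. Letz \cite{Let21} showed that levels in $\Dcoh$ of a ring can be computed locally and after a faithfully flat extension. To our knowledge, the statements on strong generation of $\Dsg$ for flat and smooth covers, and those for general regular covers, are new. Theorem~\ref{thm:B} may be compared with the positive results on singularity categories and their annihilators in \cite{DLMO25,Dey26}. For example, by \cite{Dey26} the annihilator of the singularity category of a local ring has the same radical as its cohomology annihilator.

After fixing notation in \S\ref{sec:recol}, we introduce the boundedness condition in \S\ref{sec:bounded}. The two halves of Theorem~\ref{thm:A} are proved in \S\ref{sec:descent} and \S\ref{sec:ascent}. Theorem~\ref{thm:B} is proved in \S\ref{sec:h}, which does not depend on \S\S\ref{sec:bounded}--\ref{sec:ascent}.

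\begin{disclaimer}
We treat the three geometric categories above, rather than the general presheaves of triangulated categories in \cite{DLM25}, and we keep the separatedness assumption made there. The ring in Theorem~\ref{thm:B} is not reduced, and we do not know whether a reduced example exists. No attempt is made to optimize constants.
\end{disclaimer}

\section{Recollections}\label{sec:recol}

Rings are commutative and, unless they are still being constructed, Noetherian. We write $D(R)$ for the derived category of all $R$-modules and $D^b(R)$ for $\Dcoh(\Spec R)$.

Let $\mathsf S$ be a collection of objects in a triangulated category. We put $\gen{\mathsf S}_0=0$ and let $\gen{\mathsf S}_1$ be the closure of $\mathsf S$ under shifts, finite sums and summands. Inductively, $\gen{\mathsf S}_n$ consists of the summands of extensions of an object of $\gen{\mathsf S}_1$ by an object of $\gen{\mathsf S}_{n-1}$. The union $\gen{\mathsf S}$ is the thick subcategory generated by $\mathsf S$. Allowing arbitrary coproducts gives $\overline{\gen{\mathsf S}}_n$.

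An object $G$ is a \textbf{classical generator} if $\gen G$ is the whole category, and a \textbf{strong generator} if some $\gen G_n$ is. If a strong generator exists, then every classical generator is strong. Since $\Perf(R)=\gen R$, the category $\Dsg(R)$ admits a classical generator exactly when $D^b(R)$ does.

\begin{theorem}\label{thm:known}
Let $X$ be a separated Noetherian scheme and $R$ a ring.
\begin{enumerate}
\item \textup{\cite[Corollary A]{DLM25}} Let $\T$ be $\Perf$, $\Dcoh$ or $\Dsg$, and let $X=\bigcup U_i$ be a finite open cover. Then $\T(X)$ admits a strong (resp.\ classical) generator if and only if every $\T(U_i)$ does.
\item \textup{\cite[Theorem 3.1.1]{BV03}, \cite[Theorem 0.5]{Nee21}} The category $\Perf(X)$ admits a classical generator. It admits a strong one if and only if $X$ is regular of finite dimension.
\item \textup{\cite[Lemma 2.14]{DLM24}, \cite[\S2]{LO24}} For $G\in D^b(R)$ one has $\overline{\gen G}_n\cap D^b(R)=\gen G_n$ inside $D(R)$.
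\end{enumerate}
\end{theorem}

Regularity and finiteness of dimension descend along faithfully flat morphisms. Regularity ascends along regular morphisms, and finiteness of dimension along smooth ones. So part (2) settles Theorem~\ref{thm:A} for $\Perf$.

We also need the following standard device, cf.\ \cite[\S2.2]{BV03}.

\begin{lemma}\label{lem:pushout}
Let $M'\to M\to C\to M'[1]$ be a distinguished triangle. If the restriction of $u\colon M\to N$ to $M'$ factors through an object $C'$, then $u$ factors through an extension of $C$ by $C'$.
\end{lemma}

\begin{proof}
Let $P$ be the homotopy pushout of $M\leftarrow M'\to C'$. There is a distinguished triangle $C'\to P\to C\to C'[1]$, and the two maps to $N$ induce a map $P\to N$ extending $u$.
\end{proof}

\section{Boundedness modulo perfect complexes}\label{sec:bounded}

From here until the end of \S\ref{sec:ascent}, $\T$ denotes either $D^b$ or $\Dsg$. The next definition is a variant of the coherent boundedness of \cite{Aok21,DLM25}. It is phrased through factorizations, so that it can ignore perfect complexes.

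\begin{definition}
Let $G\in D^b(R)$ and $n\geq0$. Let $\C_n(G)$ consist of the objects of $D^b(R)$ whose image in $\T(R)$ lies in $\gen G_n$. Let $\B_n(G)$ consist of the bounded complexes $N$ of arbitrary $R$-modules such that every morphism $M\to N$ in $D(R)$ with $M\in D^b(R)$ factors through an object of $\C_n(G)$.
\end{definition}

Note that if $\T(R)=\gen G_n$, then \emph{every} bounded complex lies in $\B_n(G)$.

\begin{lemma}\label{lem:B}
Let $G\in D^b(R)$ and let $R\to R'$ be flat.
\begin{enumerate}
\item The class $\B_n(G)$ is closed under shifts, finite sums and summands, and $\B_n(G)\cap D^b(R)=\C_n(G)$. An extension of an object of $\B_n(G)$ by an object of $\B_m(G)$ lies in $\B_{m+n}(G)$.
\item The class $\B_n(G)$ is closed under filtered colimits of complexes concentrated in a fixed finite range of degrees. Hence it is closed under tensoring with flat $R$-modules.
\item If $N\in\B_n(G)$, then $N\otimes_RR'\in\B_n(G\otimes_RR')$.
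\item If $H\in D^b(R')$ lies in $\B_c(G)$ as a complex of $R$-modules, then every object of $\C_n(H)$ lies in $\B_{nc}(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the last claim needs an argument. Let $N'\to N\to N''$ be a triangle with $N'\in\B_m(G)$ and $N''\in\B_n(G)$, and let $u\colon M\to N$ be given. The composite $M\to N''$ factors through some $C\in\C_n(G)$. The restriction of $u$ to the fibre of $M\to C$ lifts to $N'$, so it factors through $\C_m(G)$. Now apply Lemma~\ref{lem:pushout}.

(2) An object $M\in D^b(R)$ has a bounded above resolution by finite free modules, so $\Hom(M,-)$ commutes with such colimits. The second claim follows from Lazard's theorem.

(3) Write $N$ as the filtered union of its subcomplexes $N_\alpha$ with finitely generated terms. A morphism from an object of $D^b(R')$ to $N\otimes_RR'$ factors through some $N_\alpha\otimes_RR'$, and $N_\alpha\to N$ factors through $\C_n(G)$.

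(4) When $\T=\Dsg$, parts (1) and (2) show that perfect complexes over $R'$ lie in $\B_0(G)$. So, for either $\T$, whether an object of $D^b(R')$ lies in $\B_j(G)$ depends only on its isomorphism class in $\T(R')$. Every distinguished triangle in $\T(R')$ is isomorphic to the image of one in $D^b(R')$. The claim follows from (1) by induction on $n$.
\end{proof}

For $\T=D^b$, the next lemma recovers results of Letz \cite{Let21}.

\begin{lemma}\label{lem:local}
Let $G,M\in D^b(R)$.
\begin{enumerate}
\item If $R\to R'$ is faithfully flat and $M\otimes_RR'\in\B_n(G)$, then $M\in\C_n(G)$.
\item If $M_\q\in\C_n(G_\q)$ for a prime $\q$, then $r\cdot\id_M$ factors through $\C_n(G)$ for some $r\notin\q$. If this holds for all $\q$, then $M\in\C_n(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fa$ be the ideal of those $r\in R$ for which $r\cdot\id_M$ factors through $\C_n(G)$. Suppose $R'$ is flat and $M\otimes_RR'\in\B_n(G)$. Then the unit $M\to M\otimes_RR'$ factors through some $M\to C$ with $C\in\C_n(G)$. The functors $\Hom(C,-)$ and $\Hom(M,-)$ commute with $-\otimes_RR'$ on bounded complexes. So the class of $\id_M$ in the cokernel of $\Hom(C,M)\to\Hom(M,M)$ vanishes after tensoring with $R'$. Its annihilator is contained in $\fa$, whence $\fa R'=R'$.

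This gives (1). For (2), take $R'=R_\q$ and note that $M_\q\in\B_n(G)$ by parts (2) and (4) of Lemma~\ref{lem:B}.
\end{proof}

\section{Flat descent}\label{sec:descent}

The first lemma uses the familiar d\'evissage by Koszul objects, cf.\ \cite{Tak14}.

\begin{lemma}\label{lem:fibres}
Let $R\to R'$ be flat with regular fibres. Then the modules $R'/\p R'$, for $\p\in\Spec R$, generate $D^b(R')$ as a thick subcategory.
\end{lemma}

\begin{proof}
Let $\mathsf S$ be the thick subcategory they generate. Let $M\in D^b(R')$ and let $\fa\subseteq R'$ be the annihilator of $\id_M$ in $D^b(R')/\mathsf S$. Suppose $\fa\neq R'$. Choose a prime $\q$ minimal over $\fa$ and put $\p=\q\cap R$.

Let $L$ be the tensor product of $M$ with the Koszul complex on generators of $\fa$. Then $M$ is a summand of $L$ in $D^b(R')/\mathsf S$, and $L_\q$ has cohomology of finite length. As $R'_\q/\p R'_\q$ is regular, $\gen{R'_\q/\p R'_\q}$ contains the residue field of $R'_\q$, and so it contains $L_\q$. By Lemma~\ref{lem:local}(2), some $r\notin\q$ annihilates $L$ in $D^b(R')/\mathsf S$. Then $r\in\fa\subseteq\q$, which is absurd.
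\end{proof}

\begin{lemma}\label{lem:push}
Let $R\to R'$ be flat, and either of finite type or with regular fibres. For each $H\in D^b(R')$ there are $G\in D^b(R)$ and $c\geq0$ with $H\in\B_c(G)$.
\end{lemma}

\begin{proof}
If the fibres are regular, Lemma~\ref{lem:fibres} gives a finite sum $G$ of modules $R/\p$ with $H\in\gen{G\otimes_RR'}$. We conclude by parts (1) and (2) of Lemma~\ref{lem:B}.

In the finite type case, where this is a form of Aoki's boundedness theorem, we may assume that $H$ is a module. View it as a coherent sheaf on some $\mathbb A^s_R$ and extend it to a coherent sheaf $\mathcal H$ on $\mathbb P^s_R$. Then $H$ is the colimit of the modules $\Gamma(\mathbb P^s_R,\mathcal H(j))$, which agree with $\RG(\mathbb P^s_R,\mathcal H(j))$ for $j\gg0$. For $j\geq0$, Beilinson's resolution of $\OO(j)$ has $s+1$ terms, which are finite sums of $\OO,\dots,\OO(-s)$. Hence
\[
\RG(\mathbb P^s_R,\mathcal H(j))\in\gen G_{s+1}\quad\text{for}\quad G=\bigoplus_{i=0}^s\RG(\mathbb P^s_R,\mathcal H(-i)).
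\]
By Lemma~\ref{lem:B}(2), $H\in\B_{s+1}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
By Theorem~\ref{thm:known}(1), we may replace $X$ by an affine open and $Y$ by the disjoint union of a finite affine open cover of its preimage. So $f$ is given by a faithfully flat map $R\to R'$.

Let $H\in D^b(R')$ generate $\T(R')$ and choose $G$ and $c$ as in Lemma~\ref{lem:push}. For $M\in D^b(R)$ we have $M\otimes_RR'\in\C_n(H)$ for some $n$. Then $M\otimes_RR'\in\B_{nc}(G)$ by Lemma~\ref{lem:B}(4), and $M\in\C_{nc}(G)$ by Lemma~\ref{lem:local}(1). If $H$ is a strong generator, $n$ can be chosen independently of $M$.
\end{proof}

\section{Regular ascent}\label{sec:ascent}

Along a smooth morphism one can resolve the diagonal, at a cost which grows with the relative dimension. For a general regular morphism this cost is unbounded, and we use the embedding dimension instead.

\subsection{Embedding dimension}

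The argument in the next lemma rests on the degree two cohomology class attached to a defining equation; see \cite{Avr98} for background.

\begin{lemma}\label{lem:edim}
Let $(R,\m,k)$ be a complete local ring, let $\fa\subseteq\m$ be an ideal generated by $\mu$ elements and put $S=R/\fa$. Suppose every $\fa^j/\fa^{j+1}$ is free over $S$ and that $k\in\gen S$ in $D^b(R)$. Then $\edim R\leq\dim S+\mu$.
\end{lemma}

\begin{proof}
We first construct a resolution $F\to S$ by finite free $R$-modules with the following property. Each basis element $v$ of $F_i$ has a weight $w(v)\geq i$, and the coefficient of $v'$ in $dv$ lies in $\fa$ whenever $w(v')<w(v)$.

Suppose the $i$th syzygy $N_i$ carries a good $\fa$-filtration such that $\gr N_i$ is degreewise free over $S$ and vanishes in degrees below $i$. This holds for $N_0=S$. Choose homogeneous generators of $\gr N_i$ over $\gr_\fa R$, those of degree $i$ forming an $S$-basis of that component. Lifting them gives a strict surjection $F_i\to N_i$ from a filtered free module, and we take the degrees as weights. With the induced filtration, the kernel $N_{i+1}$ has $\gr N_{i+1}=\ker(\gr F_i\to\gr N_i)$. This is degreewise free over $S$ and vanishes in degrees at most $i$, so the construction continues. The condition on $d$ holds because $d$ is filtered.

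In $F\otimes_RS$, the basis elements of weight greater than $w$ span a subcomplex, and the quotient is a bounded complex of finite free $S$-modules. Any chain map $F\otimes_RS\to k[j]$ factors through this quotient once $w$ is large. Now fix $\chi\in\Ext^2_S(k,k)$. By adjunction, every morphism $S\to k[j]$ in $D(R)$ is killed by composition with some power of $\chi$. The objects of $D^b(R)$ which share this property with $S$ form a thick subcategory, so $k$ is one of them. Thus $\chi$ becomes nilpotent in $\Ext^*_R(k,k)$.

Write $R=Q/I$ and $S=Q/J$, where $(Q,\mathfrak n)$ is regular and $I\subseteq\mathfrak n^2$. We claim that $I\subseteq\mathfrak nJ$. Otherwise pick $g\in I\setminus\mathfrak nJ$ and an ideal $J'$ with $\mathfrak nJ\subseteq J'\subseteq J$ such that $J/J'\cong k$ is generated by $g$. Let $\chi$ be the class of the exact sequence of $S$-modules
\[
0\to k\to\mathfrak n/J'\to S\to k\to0 .
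\]
Its restriction to $H=Q/(g)$ is the class of $0\to k\to\mathfrak n/g\mathfrak n\to H\to k\to0$. Both middle terms have finite projective dimension over $H$, so this class is an isomorphism $k\to k[2]$ in $\Dsg(H)$. As $H$ is singular, it is not nilpotent. This is a contradiction, because $H\to S$ factors through $R$.

By the claim and Nakayama's lemma, $J$ is generated by $\mu$ elements. Hence $\edim R=\dim Q\leq\dim S+\mu$.
\end{proof}

\begin{proposition}\label{prop:edim}
If $D^b(R)$ admits a classical generator $G$, then $\edim R_\q-\dim R_\q$ is bounded on $\Spec R$.
\end{proposition}

\begin{proof}
By Noetherian induction, it suffices to find a bound on a nonempty open subset of $V(\p)$ for each prime $\p$. Put $S=R/\p$ and let $L$ be the Koszul complex on $\mu$ generators of $\p$. The cohomology of $(G\otimes L)_\p$ has finite length. So Lemma~\ref{lem:local}(2) gives an $r\notin\p$ such that $(G\otimes L)_\q\in\gen{S_\q}$ whenever $r\notin\q$. By generic freeness, we may also assume that $\gr_\p R$ becomes free over $S$ after inverting $r$.

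Let $\q\supseteq\p$ with $r\notin\q$. The residue field $\kappa(\q)$ lies in $\gen{G_\q}$ and is a summand of $\kappa(\q)\otimes L$, so it lies in $\gen{S_\q}$. Lemma~\ref{lem:edim}, applied to the completion of $R_\q$, gives $\edim R_\q\leq\dim R_\q+\mu$.
\end{proof}

\subsection{Modules of finite length}

\begin{lemma}\label{lem:cyclic}
Let $A$ be a regular local ring of dimension at most $e$ and let $x$ be a regular parameter. Every finite $A/(x^a)$-module has a resolution with at most $e$ terms by finite sums of the modules $A/(x^b)$, $1\leq b\leq a$.
\end{lemma}

\begin{proof}
For such a module $N$, let $N(b)$ be the kernel of $x^b$ and put $g_bN=N(b)/N(b-1)$. Multiplication by $x$ is an injection $g_{b+1}N\to g_bN$; call its cokernel $c_bN$. This is an $A/(x)$-module, and it is free when $N$ is one of the $A/(x^{b'})$.

Choose a map $P\to N$ from a finite sum of the $A/(x^b)$ such that every $P(b)\to N(b)$ is onto, and let $N_1$ be its kernel. The sequence $0\to N_1\to P\to N\to0$ stays exact under each $(-)(b)$, hence under $g_b$, hence under $c_b$. So $c_bN_1$ is a syzygy of $c_bN$ over the regular ring $A/(x)$. After $e-1$ such steps we reach a module $N'$ for which every $c_bN'$ is free.

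Lifting a basis of each $c_bN'$ to $N'(b)$ gives a map $\bigoplus_b(A/(x^b))^{r_b}\to N'$ which is bijective on every $c_b$. By descending induction it is bijective on every $g_b$, so it is an isomorphism.
\end{proof}

The use of alterations to build generators goes back to Neeman \cite{Nee21} and Aoki \cite{Aok21}. What matters below is that the bound depends only on $e$, and that the alteration is chosen on the base.

\begin{proposition}\label{prop:uniform}
Let $(R,\m)\to R'$ be a flat local homomorphism with geometrically regular closed fibre, with $R'$ complete. Let $e\geq\edim R+\dim R'/\m R'+2$. Then every $R'$-module $M$ of finite length lies in
\[
\gen{\,N\otimes_RR'\mid N\text{ an $R$-module}\,}_{e^3(e+1)}\subseteq D(R').
\]
\end{proposition}

\begin{proof}
Choose $a\geq1$ with $\m^aM=0$, and put $\bar R=R/\m^a$ and $\bar R'=R'/\m^aR'$. Let $W$ be a Cohen ring of $R/\m$, which is a field in characteristic zero. Write $\bar R=Q/\fa$, where $Q$ is the localization of $W[z_0,\dots,z_{\edim R}]$ at the origin of the closed fibre.

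The algebra $\bar R'$ is complete and formally smooth over $\bar R$. By \cite[0$_{\mathrm{IV}}$, 19.7.2], it lifts to a complete Noetherian local flat $Q$-algebra $Q'$ with $Q'/\fa Q'\cong\bar R'$. A formally smooth local homomorphism from an excellent ring is regular \cite{And74}, so $Q\to Q'$ is regular. In particular, $Q'$ is a regular local ring of dimension at most $e$.

Blow up $\fa$ and apply de Jong's theorem \cite[Theorems 4.1 and 6.5]{dJ96}. This gives a projective, surjective, generically finite morphism $Y\to\Spec Q$ with $Y$ regular and integral, such that $\fa\OO_Y$ defines a divisor $Z=\sum a_iE_i$ with strict normal crossings support. Denote base change to $Q'$ by a prime. Then $Y'$ is regular of dimension at most $e$, and the $E_i'$ are regular divisors with normal crossings.

By Bhatt's theorem \cite[Theorem 1.2]{Bha18}, the map $Q\to\RG(Y,\OO_Y)$ splits in $D(Q)$, since $Q$ is regular and $Y\to\Spec Q$ is proper and surjective. So, in $D(\bar R')$, the module $M$ is a summand of
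\[
M\otimes^{\mathbb L}_{Q'}\RG(Y',\OO_{Y'})\cong\RG(Y',M\otimes^{\mathbb L}_{Q'}\OO_{Y'}).
\]
Here $M\otimes^{\mathbb L}_{Q'}\OO_{Y'}$ is regarded as a complex of sheaves of $\bar R'$-modules, and the isomorphism holds because $M$ is perfect over $Q'$. This complex has at most $e+1$ nonzero cohomology sheaves. They are coherent $\OO_{Z'}$-modules with their natural $\bar R'$-action.

The scheme $Z$ is projective over the Artinian ring $\bar R$ and has dimension less than $e$, so it is a union of $e$ affine opens. For a coherent sheaf $\mathcal F$ on $Z'$, the complex $\RG(Z',\mathcal F)$ is therefore a \v Cech complex with $e$ terms. Each term is a finite sum of finite modules over rings $B'=B\otimes_{\bar R}\bar R'$, with $\Spec B\subseteq Z$ open. Put
\[
N=\bigoplus_i\bigoplus_{b=1}^{a_i}\Gamma(\Spec B,\OO_{bE_i}),\qquad\text{so that}\qquad N\otimes_BB'=N\otimes_RR' .
\]
It remains to show that every finite $B'$-module lies in $\gen{N\otimes_BB'}_{e^2}$.

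By Lemma~\ref{lem:local}(2), this can be checked over the local rings of $B'$. These have the form $A/(x_1^{a_1}\cdots x_s^{a_s})$, where $A$ is regular of dimension at most $e$ and $x_1,\dots,x_s$ are part of a regular system of parameters. A finite module over such a ring has a filtration with $s\leq e$ subquotients, the $i$th of which is killed by $x_i^{a_i}$. Apply Lemma~\ref{lem:cyclic} to each of them.
\end{proof}

\subsection{Ascent of generators}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
By Theorem~\ref{thm:known}(1), we may assume that $f$ is given by a ring map $R\to R'$. If $G$ classically generates $D^b(R)$, then $\gen{G\otimes_RR'}$ contains every $R'/\p R'$. So the claim on classical generators follows from Lemma~\ref{lem:fibres}.

Now let $\T(R)=\gen G_n$ and put $G'=G\otimes_RR'$. By Lemma~\ref{lem:B}(3),
\begin{equation}\label{eq:extended}
N\otimes_RR'\in\B_n(G')\quad\text{for every $R$-module $N$.}
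\end{equation}
It suffices to find an $l$ such that $\B_l(G')$ contains every finite $R'$-module. Indeed, a bounded complex is an extension of two complexes with zero differential, formed by its boundaries and its cycles, and so $\T(R')=\gen{G'}_{2l}$.

Suppose $R\to R'$ is smooth. Then $R'$ has a resolution of some finite length $r$ by finite projective $R'\otimes_RR'$-modules. Tensoring it over $R'$ with a module $M$ resolves $M$ by summands of finite sums of $M\otimes_RR'$. By \eqref{eq:extended}, we can take $l=n(r+1)$.

Suppose instead that $R\to R'$ is regular and $\dim R'<\infty$. By Proposition~\ref{prop:edim}, there is a single $e$ such that
\[
\edim R_\p+\dim R'_\q/\p R'_\q+2\leq e\quad\text{for all $\q\in\Spec R'$ and $\p=\q\cap R$.}
\]
Apply Proposition~\ref{prop:uniform} to $R_\p\to\widehat{R'_\q}$. For any $R_\p$-module $N$, the $R'$-module $N\otimes_R\widehat{R'_\q}$ lies in $\B_n(G')$ by \eqref{eq:extended} and Lemma~\ref{lem:B}(2). Hence every $R'_\q$-module of finite length lies in $\B_c(G')$, where $c=ne^3(e+1)$ does not depend on $\q$.

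Put $l_{-1}=0$ and $l_j=c+2l_{j-1}$. We show by induction that every $R'$-module $M$ with support of dimension at most $j$ lies in $\B_{l_j}(G')$. By Lemma~\ref{lem:B}(2), we may assume that $M$ is finite. Consider $M\to\bigoplus M_\q$, the sum running over the finitely many $\q$ in the support with $\dim R'/\q=j$. Each $M_\q$ has finite length over $R'_\q$, while the kernel and the cokernel have support of dimension less than $j$. So $M\in\B_{l_j}(G')$ by Lemma~\ref{lem:B}(1). Take $l=l_{\dim R'}$.
\end{proof}

\section{The h topology}\label{sec:h}

\subsection{Dual numbers}

If strong generation of $\Dsg$ descended along h covers, it would imply strong generation of $D^b$, by the following observation.

\begin{proposition}\label{prop:dual}
Let $R$ be a ring and $\tilde R=R[z]/(z^2)$. Then $\Dsg(\tilde R)$ admits a strong generator if and only if $D^b(R)$ does.
\end{proposition}

\begin{proof}
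View $R$-modules as $\tilde R$-modules on which $z$ acts as zero. Each $M\in D^b(\tilde R)$ is an extension of $M/zM$ by $zM$. This proves the `if' direction. It also shows that if $\Dsg(\tilde R)$ is strongly generated, then it equals $\gen G_n$ for some $G\in D^b(R)$ and some $n$.

For a bounded complex $M$ of $\tilde R$-modules, let $\Phi(M)$ be the total complex of
\[
\cdots\xrightarrow{\ z\ }M\xrightarrow{\ z\ }M\xrightarrow{\ z\ }\cdots .
\]
This defines an exact functor $D^b(\tilde R)\to D(R)$ which kills $\tilde R$, and so factors through $\Dsg(\tilde R)$. For $M\in D^b(R)$ we have $\Phi(M)=\bigoplus_{j\in\mathbb Z}M[j]$. Hence $M\in\overline{\gen G}_n$, and $M\in\gen G_n$ by Theorem~\ref{thm:known}(3).
\end{proof}

\subsection{An algebra of rank eight}

Fix a field $k$ and put $V=k[[\pi]]$ and $K=k((\pi))$. Let
\[
\Lambda=V[a,b,t,\eps]\big/\big(a^2,\ b^2,\ t^2,\ \eps^2,\ ab,\ bt,\ a(\eps-\pi t)\big).
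\]
This is a complete local ring. It is free over $V$ with basis
\[
1,\qquad a,\ b,\ t,\ \eps,\qquad at,\ b\eps,\ t\eps ,
\]
and its nilradical $(a,b,t,\eps)$ has cube zero. As $a\eps=\pi at$, the ring $\Lambda_K=\Lambda[1/\pi]$ is free over $K[\eps]/(\eps^2)$ with basis $1,a,b,t$. Thus the annihilator of $\eps$ in $\Lambda_K$ is $\eps\Lambda_K$. Moreover, $\eps\Lambda_K\cap\Lambda=(\eps,at)$. Put
\[
\Sigma=\Lambda/(\eps,at)=V\oplus Va\oplus Vb\oplus Vt .
\]
We regard $V$ as the quotient of $\Lambda$ by its nilradical. A subscript $m$ denotes reduction modulo $\pi^m$.

In characteristic two, $\Lambda$ is the exterior face ring of the path with vertices $a$, $t$, $\eps-\pi t$, $b$. The choice of $\eps$ was suggested by the way finite generation of kernels of characters on right-angled Artin groups depends on which vertices the character kills \cite{BB97,MV95}. This plays no role in the proofs.

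\begin{proposition}\label{prop:key}
For every $m\geq1$, one has $V_m\in\gen{\Sigma_m}_4$ in $\Dsg(\Lambda_m)$.
\end{proposition}

\begin{proof}
The exact sequences of $\Lambda$-modules below consist of free $V$-modules, so they stay exact modulo $\pi^m$. Put $E=V_m$.

\emph{Step 1: two relations.} A linear form $\lambda$ on $Va\oplus Vb\oplus Vt\oplus V\eps$ defines a $\Lambda_m$-module $Ev_0\oplus Ev_1$, on which each variable $y$ acts by $yv_0=\lambda(y)v_1$ and $yv_1=0$. Its class in $\Ext^1_{\Lambda_m}(E,E)$ depends linearly on $\lambda$. Let $\alpha,\beta,\theta,\sigma$ be the classes dual to $a,b,t,\eps$, and put
\[
\tau=\theta+\pi\sigma,\qquad\tau'=\theta-\pi\sigma .
\]
Over $E[y_1,y_2]/(y_1^2,y_2^2)$, the classes dual to $y_1$ and $y_2$ anticommute, by the K\"unneth formula. Apply this to the quotients
\[
\Lambda_m/(a,b)=E[t,\eps]/(t^2,\eps^2)\qquad\text{and}\qquad\Lambda_m/(b,\eps-\pi t)=E[a,t]/(a^2,t^2).
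\]
In the second one, the class dual to $t$ restricts to $\tau$. So in the Yoneda algebra $\Ext^*_{\Lambda_m}(E,E)$, with composition as product,
\[
\theta\sigma=-\sigma\theta\qquad\text{and}\qquad\alpha\tau=-\tau\alpha .
\]
In particular, $\tau'^2=\tau^2$.

\emph{Step 2: the map $\tau^m\colon E\to E[m]$ factors through $\Sigma_m$.} Expand $(\theta+\pi\sigma)^m$ and move one factor $\theta$ to the right in each term that has one. Since $\pi^m=0$, we get $\tau^m=q\theta$ for some class $q$. Hence
\[
\tau^m\alpha=(-1)^m\alpha\tau^m=(-1)^m\alpha q\,\theta .
\]
The submodule of $\Sigma_m$ spanned by $a,b,t$ gives a distinguished triangle
\[
\Sigma_m\to E\xrightarrow{\ (\alpha,\beta,\theta)\ }E^3[1]\to\Sigma_m[1].
\]
The map $(\tau^m,\,0,\,-(-1)^m\alpha q)\colon E^3[1]\to E[m+1]$ vanishes on composition with $(\alpha,\beta,\theta)$, so it factors through $\Sigma_m[1]$. Restricting to the first summand proves the claim.

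\emph{Step 3: a self-extension which splits in $\Dsg$.} Put
\[
Z=\Lambda/(b,t)=V\oplus Va\oplus V\eps\qquad\text{and}\qquad Z'=\Lambda/(a,b,t)=V\oplus V\eps .
\]
The ideal $(t)$ has basis $t,at,t\eps$ and is isomorphic to $Z$. The ideal $(b)$ has basis $b,b\eps$ and is isomorphic to $Z'$. They intersect in zero, so there is an exact sequence
\[
0\to Z'\oplus Z\to\Lambda\to Z\to0 .
\]
Thus $Z_m\cong Z'_m[1]\oplus Z_m[1]$ in $\Dsg(\Lambda_m)$. The projection to the second summand is the class $\delta\colon Z_m\to Z_m[1]$ of the pushout sequence
\begin{equation}\label{eq:delta}
0\to Z\xrightarrow{\ t\ }\Lambda/(b)\to Z\to0 .
\end{equation}
So $\delta$ and all its powers are split epimorphisms in $\Dsg(\Lambda_m)$.

\emph{Step 4: the map $\delta^{4m}$ factors through $\gen{\Sigma_m}_2$.} Consider the exact sequence $0\to E^2\xrightarrow{i}Z_m\xrightarrow{p}E\to0$, where $E^2$ is spanned by $a$ and $\eps$. Put $s=\eps-\pi t$. In $\Lambda/(b)$ we have
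\[
t\cdot a=at,\qquad\eps\cdot a=\pi at,\qquad t\cdot s=t\eps,\qquad\eps\cdot s=-\pi t\eps ,
\]
and the variables $a$ and $b$ kill both $a$ and $s$. So the span of $a,at,s,t\eps$ is a submodule. Modulo $\pi^m$ it is the direct sum of the extensions with classes $\tau$ and $\tau'$. The quotient has basis $1,t$, with $\eps\cdot1=\pi t$, and so has class $\tau$. This filtration of the middle term of \eqref{eq:delta} induces $i$ and $p$ on both outer terms. By naturality of connecting maps,
\[
\delta\, i=i\,(\tau\oplus\tau')\qquad\text{and}\qquad p\,\delta=\tau\,p .
\]
As $\tau'^2=\tau^2$, the map $\varphi=\delta^{2m}$ satisfies $\varphi i=i(\tau^{2m}\oplus\tau^{2m})$ and $p\varphi=\tau^{2m}p$.

By Step 2, $p\varphi$ factors through a map $Z_m\to\Sigma_m$. Let $M'$ be the fibre of this map. The restriction of $\varphi$ to $M'$ lifts along $i$. Hence the restriction of $\varphi^2$ to $M'$ factors through $\tau^{2m}\oplus\tau^{2m}$, and so through a shift of $\Sigma_m^{\oplus2}$. Now apply Lemma~\ref{lem:pushout}.

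\emph{Conclusion.} By Steps 3 and 4, $Z_m\in\gen{\Sigma_m}_2$ in $\Dsg(\Lambda_m)$. The same then holds for $Z'_m$, which is a summand of $Z_m[-1]$. The exact sequence $0\to Ea\to Z_m\to Z'_m\to0$ gives $E\in\gen{\Sigma_m}_4$.
\end{proof}

No such uniform bound holds before passing to the singularity category.

\begin{proposition}\label{prop:unbounded}
There is no $n$ such that $V_m\in\gen{\Sigma\oplus k}_n$ in $D^b(\Lambda)$ for all $m$.
\end{proposition}

\begin{proof}
Suppose there is, and put $F=\Sigma[1/\pi]=\Lambda_K/(\eps)$. Products of distinguished triangles are distinguished. So $\prod_mV_m$ is a summand of an iterated extension of $n$ complexes with zero differential whose terms have the form $\Sigma^I\oplus k^J$.

We have $\Sigma^I=\Sigma\otimes_\Lambda\Lambda^I$. The module $\Lambda^I[1/\pi]$ is flat over the Artinian local ring $\Lambda_K$, hence free. Inverting $\pi$ therefore gives $(\prod_mV_m)[1/\pi]\in\overline{\gen F}_n$ in $D(\Lambda_K)$. This module is a nonzero direct sum of copies of $K$. By Theorem~\ref{thm:known}(3), $K\in\gen F$ in $D^b(\Lambda_K)$.

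The module $F$ has the free resolution $\cdots\xrightarrow{\eps}\Lambda_K\xrightarrow{\eps}\Lambda_K$, so every object of $\gen F$ has bounded Betti numbers. But $K[a,b]/(a,b)^2$ is an algebra retract of $\Lambda_K$, so the $i$th Betti number of $K$ is at least $2^i$. This is a contradiction.
\end{proof}

\subsection{The counterexample}

We realize $\Lambda$ as the completion of a ring whose reduction has completion $\Sigma$. The construction follows the classical pattern for local rings with singular formal fibres, cf.\ \cite{FR70}.

\begin{lemma}\label{lem:R}
There is a Noetherian local $k$-subalgebra $R\subseteq\Lambda$ containing $\pi$, with completion $\Lambda$ and exactly two primes $\p\subsetneq\m$, such that $\p^2=0$ and $\Lambda/\p\Lambda=\Sigma$.
\end{lemma}

\begin{proof}
The field $K$ has infinite transcendence degree over $k(\pi)$. Choose $u_1,u_2,u_3\in V$ which are algebraically independent over $k(\pi)$. Every nonzero polynomial over $k(\pi)$ in $u_1+a$, $u_2+b$, $u_3+t$ is a unit of $\Lambda_K$, so these elements generate a subfield $\kappa\subseteq\Lambda_K$. Put
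\[
A=\kappa\oplus\kappa\eps,\qquad R=A\cap\Lambda,\qquad\p=\kappa\eps\cap\Lambda .
\]
The $\pi$-adic closure of $A$ in $\Lambda_K$ contains $K$, hence $a$, $b$ and $t$, as well as $\eps$. So $A$ is dense in $\Lambda_K$ and $R$ is dense in $\Lambda$. As $\pi$ is invertible in $A$, it follows that $R/\pi^mR=\Lambda_m$ for all $m$ and that $R[1/\pi]=A$. Thus $R$ has exactly two primes, namely $\p$ and a maximal ideal $\m\ni\pi$. The latter is finitely generated, because $R/\pi R$ is Artinian.

We claim that $\pi\p\subseteq\eps R$. Let $c\eps\in\p$ with $c\in\kappa$. Since $\pi\cdot(\eps,at)\subseteq\eps\Lambda$, we can write $\pi c\eps=\lambda\eps$ with $\lambda\in\Lambda$. Then $\pi c-\lambda=\eps\nu$ for some $\nu\in\Lambda_K$. Choose $\nu'\in A$ with $\nu-\nu'\in\Lambda$. The element
\[
r=\pi c-\eps\nu'=\lambda+\eps(\nu-\nu')
\]
lies in $A\cap\Lambda=R$, and $\eps r=\pi c\eps$. This proves the claim.

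Multiplication by $\pi$ now embeds $\p/\eps R$ in $\eps R/\pi\eps R$, which has finite length. So $\p$ is finitely generated too, and $R$ is Noetherian by Cohen's theorem. Its completion is $\Lambda$. Finally, $\Lambda/\p\Lambda$ is the completion of the domain $R/\p$, so it has no $\pi$-torsion. Hence $\p\Lambda=\eps\Lambda_K\cap\Lambda=(\eps,at)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R$ be as in Lemma~\ref{lem:R} and put $S=R/\p$. The ring $\Lambda_m=R/\pi^mR$ is perfect over $R$, so restriction of scalars induces an exact functor $\Dsg(\Lambda_m)\to\Dsg(R)$. It takes $\Sigma_m$ to $S/\pi^mS$, which lies in $\gen S_2$. By Proposition~\ref{prop:key}, $V_m\in\gen S_8$ in $\Dsg(R)$ for every $m$.

An $R$-module of finite length is a $\Lambda$-module. The powers of the nilradical of $\Lambda$ filter it in three steps, with subquotients that are direct sums of modules $V_m$. So it lies in $\gen S_{24}$. A finite $S$-module contains a free $S$-module of finite colength, so it lies in $\gen S_{25}$. As $\p^2=0$, every finite $R$-module lies in $\gen S_{50}$. Every object of $\Dsg(R)$ is a shift of a module, and therefore
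\[
\Dsg(R)=\gen S_{50}.
\]

On the other hand, $S\oplus k$ classically generates $D^b(R)$, because $\Spec R=\{\p,\m\}$. If $D^b(R)$ had a strong generator, we would have $V_m\in\gen{S\oplus k}_n$ for some $n$ and all $m$. Tensoring with $\Lambda$ would contradict Proposition~\ref{prop:unbounded}. So $D^b(R)$ has no strong generator, and by Proposition~\ref{prop:dual} neither has $\Dsg(R[z]/(z^2))$.
\end{proof}

We finish by testing the hypotheses of Theorem~\ref{thm:A}.

\begin{example}\label{ex:sharp}
Let $R$ be the ring above and put $\tilde R=R[z]/(z^2)$.
\begin{enumerate}
\item Flatness cannot be dropped from Theorem~\ref{thm:A}(1) for $\Dsg$, even for finite universal homeomorphisms. This is Theorem~\ref{thm:B}.
\item Faithful flatness alone does not suffice in Theorem~\ref{thm:A}(1), for either $\Dcoh$ or $\Dsg$. The completion of $\tilde R$ is excellent of finite dimension, so both of its categories are strongly generated \cite{Aok21}. Neither $D^b(\tilde R)$ nor $\Dsg(\tilde R)$ is.
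\item Regularity of $f$ cannot be weakened to flatness in Theorem~\ref{thm:A}(2). The finite free extension $R\to\tilde R$ shows this for $\Dsg$.
\item Finite dimension is needed in Theorem~\ref{thm:A}(2). Let $A$ be Nagata's regular Noetherian ring of infinite dimension, a localization of a polynomial ring over $k$ in infinitely many variables. The map $k\to A$ is regular, and $D^b(A)=\Perf(A)$ has no strong generator. By Proposition~\ref{prop:dual}, the base change $k[z]/(z^2)\to A[z]/(z^2)$ gives an example for $\Dsg$.
\end{enumerate}
\end{example}

\end{document}
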